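\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathsf{D}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\Thick}{\operatorname{Thick}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\ee}{\mathcal{E}}
\newcommand{\pp}{\mathfrak{p}}
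\newcommand{\mm}{\mathfrak{m}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\nn}{\mathfrak{n}}

\begin{document}

\title{A direct proof of stratification for the string topology category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Shamir states that the derived category of a ring spectrum is stratified when its homotopy ring is even, regular and a quotient of its Hochschild cohomology. It implies that, for suitable manifolds, each connected object of the string topology category recovers the loop homology. We give a short proof based on cones of natural transformations and Nakayama's lemma. It needs no products on quotient modules and no localization of bimodules, and it removes the hypothesis that the ring is compact as a bimodule.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed oriented manifold of dimension $m$ and let $k$ be a commutative ring. Blumberg, Cohen and Teleman~\cite{BCT} associate with $M$ a \emph{string topology category} $\St_M$. A closed oriented submanifold $N\subset M$ is represented there by the chains $C_*(\Phi_N;k)$ on the homotopy fibre $\Phi_N$ of its inclusion, and morphisms are derived maps of modules over $C_*(\Omega M;k)$. They asked for which $N$ the Hochschild cohomology of $\End_{\St_M}(N)$ is the loop homology $H_{*+m}(LM;k)$. Shamir constructed a comparison map $\varphi_N$ and gave the following answer \cite[Theorem 1.2]{Sh}.

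\begin{theorem}\label{thm:string}
Let $k$ be a regular commutative ring and $M$ a closed simply connected manifold of dimension $m$. Assume that
\begin{enumerate}
\item $H_*(\Omega M;k)$ is a polynomial $k$-algebra on finitely many generators of even degree, and
\item the natural map $H_{*+m}(LM;k)\to H_*(\Omega M;k)$ is onto.
\end{enumerate}
Then $\varphi_N\colon H_{*+m}(LM;k)\to HH^*(\End_{\St_M}(N)|k)$ is an isomorphism for every connected closed oriented submanifold $N$.
\end{theorem}

Behind this result is the main algebraic theorem of that paper, \cite[Theorem 1.8]{Sh}. It concerns stratification in the sense of Benson, Iyengar and Krause~\cite{BIK}.

\begin{theorem}\label{thm:main}
Let $R$ be an algebra over a commutative $\mathbb S$-algebra $k$. Assume that $\pi_*R$ is a graded-commutative regular Noetherian ring of finite Krull dimension, concentrated in even degrees. Let $\HH\subset HH^*(R|k)$ be a Noetherian subring that maps onto $\pi_*R$. Then $\HH$ stratifies $\D(R)$.
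\end{theorem}

In~\cite{Sh} it is also assumed that $R$ is compact over $R\otimes_kR^{\op}$. We prove both theorems, and do not use that assumption.

The plan is the usual one. Localize at a prime, lift generators of the maximal ideal to central elements, and form their Koszul object $K$. If the lifts act as zero on $K$, then every Koszul construction on them splits into copies of $K$, and stratification follows. Shamir carried this out for commutative ring spectra in~\cite{Sh0}. Dell'Ambrogio and Stanley~\cite{DS} gave a short treatment for tensor triangulated categories, and our splitting argument is modelled on theirs. They show that the lifts kill $K$ by permuting tensor factors, which is not possible here. In its place, \cite[Sections 6 and 7]{Sh} localizes bimodules, computes their endomorphism rings, and develops a theory of left ring objects and their modules.

We replace all of this by a choice of lifts. Odd central elements act like vector fields at the closed point. We split the parameters into those which no such vector field moves, and the rest. The vector fields themselves correct the lifts in the directions they move, and Nakayama's lemma handles the other directions. This is Proposition~\ref{prop:lifts}, the new step of the paper. Some choice is necessary: \cite[Corollary 7.9]{Sh} asserts that arbitrary lifts kill $K$, and Example~\ref{ex:bad} shows that they need not. So the argument also repairs that step of the original proof.

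\subsection*{Organization of this paper}
Section~\ref{sec:strat} collects the facts we quote. Section~\ref{sec:koszul} contains four elementary lemmas on cones. The lifts are chosen in Section~\ref{sec:residue}, and the two theorems are deduced in Section~\ref{sec:proofs}.

\subsection*{Notation and terminology}
Rings, ideals and modules are graded, and elements are homogeneous. \emph{Regular} means that the maximal ideal of each graded localization is generated by a regular sequence. We regard derived categories as stable $\infty$-categories, so cones of natural transformations are functors. The graded group of homotopy classes of maps is $[X,Y]$, and $\Hom$ and $\otimes$ are derived. Suspensions are often left out of the notation. Signs written $\pm$ never affect the argument. Numbered references to~\cite{Sh} are to the arXiv version.

\section{Stratification and localization}\label{sec:strat}

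\subsection*{Stratification}
Let $R$ and $\HH$ be as in Theorem~\ref{thm:main}. A Hochschild class is a bimodule map $\Sigma^dR\to R$. Tensoring with it gives a natural transformation $\Sigma^d1\to1$ on $\D(R)$, which acts on homotopy groups through its image in $\pi_*R$.

For $\pp\in\Spec\HH$, the paper~\cite{BIK} defines a functor $\Gamma_\pp$ whose image consists of the modules with $\pp$-local and $\pp$-torsion homotopy. The ring $\HH$ \emph{stratifies} $\D(R)$ if
\begin{description}
\item[S1] $\Loc(X)=\Loc\{\Gamma_\pp X\mid\pp\in\Spec\HH\}$ for every $X$, and
\item[S2] for every $\pp$, each nonzero object of $\Gamma_\pp\D(R)$ generates it as a localizing subcategory.
\end{description}
By \cite[Theorems 3.1 and 3.4]{BIK}, condition S1 holds if the set of $\pp$ with $\Gamma_\pp\ne0$ has finite dimension.

\subsection*{Localizing at a prime}
Let $\pp$ be a prime of $\pi_*R$, viewed also as a prime of $\HH$. The modules with $\pp$-local homotopy form a localizing subcategory $\D(R)_\pp$. There is a localization $Y\mapsto Y_\pp$ onto it, with $[X,Y_\pp]=[X,Y]_\pp$ for compact $X$ \cite[Proposition 2.3]{BIK}. Thus $R_\pp$ is a compact generator of $\D(R)_\pp$, with endomorphism ring $(\pi_*R)_\pp$.

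The elements of $\HH\setminus\pp$ are invertible on $\D(R)_\pp$. Hence every endomorphism of $R_\pp$ is the value of a natural transformation $\Sigma^d1\to1$ on $\D(R)_\pp$. This is all we shall need from Hochschild cohomology.

\subsection*{The Dwyer--Greenlees triangle}
For a compact object $W$ with $\ee=\End(W)$, and any object $Y$, complete the evaluation map to a triangle
\begin{equation}\label{eq:DG}
\Hom(W,Y)\otimes_\ee W\longrightarrow Y\longrightarrow C
\end{equation}
as in~\cite{DG}. The first term lies in $\Loc(W)$. By compactness, $\Hom(W,-)$ turns the first map into an equivalence, so $[W,C]=0$.

\section{Koszul functors}\label{sec:koszul}

In this section and the next, $\T$ is a presentable stable $\infty$-category with a compact generator $P$, and $\pi_*X=[P,X]$. Let $Z$ be the graded ring of homotopy classes of natural transformations $\Sigma^d1_\T\to1_\T$. We assume:
\begin{enumerate}
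\item $A=[P,P]$ is a commutative regular Noetherian local ring concentrated in even degrees, with maximal ideal $\mm$ and graded residue field $\kappa$;
\item the map $Z\to A$, $z\mapsto\bar z=z_P$, is onto.
\end{enumerate}
By Section~\ref{sec:strat}, this applies to $\T=\D(R)_\pp$. Let $\nn\subset\MM\subset Z$ be the preimages of $0$ and $\mm$. Every odd element of $Z$ lies in $\nn$.

For an exact functor $F$ and $z\in Z$, we write $zF$ and $Fz$ for the endomorphisms of $F$ with components $z_{FX}$ and $F(z_X)$. They are different in general.

\subsection*{Moving a central element past a cone}
Let $x\in Z$ have even degree $d$. Form the cofibre sequence of functors
\[
\Sigma^d1\xrightarrow{\,x\,}1\xrightarrow{\,i\,}F_x\xrightarrow{\,p\,}\Sigma^{d+1}1,
\]
and put $\xi=ip$. This is an odd endomorphism of $F_x$ with $\xi^2=0$.

\begin{lemma}\label{lem:cone}
\begin{enumerate}
\item For each $z\in Z$ there is $\delta_xz\in Z$, of parity opposite to that of $z$, with $zF_x=F_xz+(F_x\delta_xz)\xi$.
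\item There is an odd $q\in Z$ with $F_xx=(F_xq)\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha\colon(U\to V)\to(U'\to V')$ be a morphism of arrows in a stable $\infty$-category, null on both $U$ and $V$. Use the cofibre sequence $(0\to V)\to(U\to V)\to(U\to0)$ and its primed analogue. As $\alpha$ is null on $V$, it factors through $(U\to0)$. As it is null on $U$, the resulting map lifts to $(0\to V')$. So the map induced by $\alpha$ on cofibres factors through a map $\Sigma U\to V'$.

Now take two morphisms from a suspension of the arrow $x$ to the arrow $x$, agreeing on the source and on the target. By the above, the maps they induce on $F_x$ differ by $iwp=\pm(F_xw)\xi$ for some $w\in Z$.

For (1), compare the morphisms given by $H\mapsto zH$ and $H\mapsto Hz$. They agree at $H=1$, hence also at $H=\Sigma^d1$. For (2), the morphism given by $H\mapsto Hx$ has components $\Sigma^dx$ and $x$, with no sign because $d$ is even. The evident morphism through the identity arrow of $\Sigma^d1$ has the same components, and it induces zero on cofibres. The parities follow by counting degrees.
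\end{proof}

We fix a choice of each $\delta_xz$. It plays the role of the Gerstenhaber bracket (compare~\cite{Schwede}), and $q$ is the familiar obstruction to $x$ killing its own cone (see \cite{KLS} and the references there). No identities for these operations will be used.

The \emph{Koszul functor} of a sequence $x_1,\dots,x_n$ of even elements is $F=F_n\cdots F_1$, where $F_s=F_{x_s}$. Write $\delta_s=\delta_{x_s}$, and let $\xi_s$ be the endomorphism of $F$ given by $\xi$ in the factor $F_s$. The $\xi_s$ have square zero and, by naturality, anticommute. For $S=\{s_1<\dots<s_l\}$ put $\xi_S=\xi_{s_1}\cdots\xi_{s_l}$ and $z_S=\delta_{s_1}\cdots\delta_{s_l}z$.

\begin{lemma}\label{lem:expand}
For $z\in Z$ and $1\le j\le n$ we have
\[
zF=Fz+\sum_{S\ne\emptyset}(Fz_S)\xi_S
\qquad\text{and}\qquad
Fx_j=\sum_{S\ne\emptyset}(Fg_S)\xi_S,
\]
where each $g_S\in Z$ is odd or is, up to sign, a value of some $\delta_s$.
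\end{lemma}

\begin{proof}
Put $z^{(l)}=F_n\cdots F_{l+1}\,z\,F_l\cdots F_1$. Lemma~\ref{lem:cone}(1) gives $z^{(l)}=z^{(l-1)}+(\delta_lz)^{(l-1)}\xi_l$. By induction, $z^{(l)}$ is the sum of the $(Fz_S)\xi_S$ over $S\subset\{1,\dots,l\}$. The case $l=n$ is the first formula. Lemma~\ref{lem:cone}(2) gives $x_j^{(j-1)}=q^{(j-1)}\xi_j$ with $q$ odd. Expand both sides and solve for $Fx_j$ to get the second.
\end{proof}

\subsection*{Koszul objects}
Suppose now that $\bar x_1,\dots,\bar x_n$ is a regular sequence in $\mm$. Put $K=FP$, and let $u\colon P\to K$ be the composite of the maps $i$. The long exact sequences show that $\pi_*K=A/(\bar x_1,\dots,\bar x_n)$, generated by $u$.

Let $E=[K,K]$, and let $I\subset E$ be the ideal of maps that vanish on homotopy. There is a ring map $\rho\colon A\to E$, $a\mapsto F(a)$, whose image commutes with the $\xi_s$. Since $\rho(a)u=ua$, we have $z_K\equiv\rho(\bar z)\pmod I$ for all $z\in Z$.

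\begin{lemma}\label{lem:end}
The $\xi_S$ span $E$ over $\rho(A)$, and those with $S\ne\emptyset$ span $I$. In particular $\rho(A)$ is central and $I$ is nilpotent. If all $\rho(\bar x_s)$ vanish, the $\xi_S$ are a basis of $E$ over $A/(\bar x_1,\dots,\bar x_n)$.
\end{lemma}

\begin{proof}
Let $K_l=F_l\cdots F_1P$, with its canonical map $u_l\colon K_l\to K$. We prove the corresponding statements for the elements $\xi_Su_l$ of $[K_l,K]$, where $S\subset\{1,\dots,l\}$. The role of $I$ is played by the maps that vanish on $P$. The case $l=0$ is the description of $\pi_*K$. Consider the exact sequence
\[
[K_{l-1},K]\xrightarrow{p^*}[K_l,K]\xrightarrow{i^*}[K_{l-1},K].
\]
We have $u_li=u_{l-1}$ and $u_{l-1}p=u_lip=\pm\xi_lu_l$. So for $S\subset\{1,\dots,l-1\}$,
\[
i^*(\xi_Su_l)=\xi_Su_{l-1},\qquad p^*(\xi_Su_{l-1})=\pm\xi_S\xi_lu_l .
\]
By induction $i^*$ is onto in every degree, so the sequence is short exact. All three statements therefore pass from $l-1$ to $l$.
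\end{proof}

\begin{lemma}\label{lem:retract}
Let $v\colon P\to Y$ induce an isomorphism $A/(\bar x_1,\dots,\bar x_n)\cong\pi_*Y$, and suppose that every $x_s$ acts as zero on $Y$. Then $K\simeq Y$, the map $F(u)\colon FP\to FK$ is a split monomorphism, and all $\rho(\bar x_s)$ vanish.
\end{lemma}

\begin{proof}
Inductively, each $F_l\cdots F_1Y$ is a sum of suspensions of $Y$, so the next cone is taken on a zero map. Hence $Y\to FY$ has a retraction $\mu$. The map $e=\mu F(v)\colon K\to Y$ satisfies $eu=v$, so it is an equivalence. Then $\mu F(e)F(u)=e$ shows that $F(u)$ is split. Finally $F(u)\rho(\bar x_s)=F(u\bar x_s)=0$.
\end{proof}

\section{Residue objects}\label{sec:residue}

\subsection*{Choosing the lifts}
We first show that the choice matters.

\begin{example}\label{ex:bad}
Let $k=\mathbb Q[v^{\pm1}]$ with $|v|=2$, and let $R=k[a,b]$ with $|a|=|b|=0$, both with zero differential. Then $HH^*(R|k)=R\otimes\Lambda(\partial_a,\partial_b)$, and $x=a+v\,\partial_a\partial_b$ is a lift of $a$. The Koszul object of $x,b$ is $R/(a,b)=k$. On it, $x$ acts as $v$ times the top class of the exterior algebra $\Ext_R(k,k)$. This is nonzero, also after localizing at $(a,b)$.
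\end{example}

\begin{proposition}\label{prop:lifts}
There are $x_1,\dots,x_n\in Z$ that lift a regular sequence generating $\mm$ and act as zero on their Koszul object $K$.
\end{proposition}

\begin{proof}
Recall that elements of $\mm$ which are linearly independent in $\mm/\mm^2$ form a regular sequence. Let $n=\dim_\kappa\mm/\mm^2$.

\smallskip
\emph{Step 1: sorting the parameters.}
Take any Koszul object $u\colon P\to Q$ with $\pi_*Q=\kappa$. For odd $w\in Z$, let $Q_w$ be the fibre of $w$ on $Q$. Then $\pi_*Q_w$ is an extension of $\kappa$ by a shift of $\kappa$. Lift $u$ to $\tilde u\in\pi_*Q_w$. The rule $a\mapsto\tilde ua$ defines a linear form $\lambda_w\colon\mm/\mm^2\to\kappa$, independent of the lift. We claim that, for even $x\in\MM$,
\begin{equation}\label{eq:symbol}
\lambda_w(\bar x)=0\iff\delta_xw\in\MM .
\end{equation}
The map $u$ extends to $f\colon F_xP\to Q$, uniquely because $\pi_*Q$ is even. So $\lambda_w(\bar x)=0$ exactly when $f$ lifts to $Q_w$, that is, when $w_Qf=0$. Naturality, Lemma~\ref{lem:cone}(1) and $\bar w=0$ give
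\[
w_Qf=\pm f\,w_{F_xP}=\pm u\,\overline{\delta_xw}\,p .
\]
The map $p^*\colon\pi_*Q\to[F_xP,Q]$ is injective, since $\bar x$ kills $\kappa$. This proves~\eqref{eq:symbol}.

Choose odd $w_1,\dots,w_c$ such that the $\lambda_{w_a}$ are a basis for the span of all the $\lambda_w$. Choose $t_1,\dots,t_{n-c},y_1,\dots,y_c\in\MM$ lifting a basis of $\mm/\mm^2$, with the $\bar t_j$ in the kernel of every $\lambda_w$ and the $\bar y_b$ dual to the $\lambda_{w_a}$. By~\eqref{eq:symbol}, and because odd elements lie in $\MM$:
\begin{itemize}
\item[(T)] every value of every $\delta_{t_j}$ lies in $\MM$;
\item[(Y)] the matrix $(\overline{\delta_{y_b}w_a})$ is invertible over $A$.
\end{itemize}
Both remain true if we change the $t_j$ and $y_b$ by elements of $\nn$.

\smallskip
\emph{Step 2: correcting the lifts.}
Let $F'$ be the Koszul functor of $y_1,\dots,y_c$, and let $Y=F'P$, with associated map $\rho'$ and ideal $I'$. We claim that
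\begin{equation}\label{eq:ghost}
\text{every element of $I'$ is $z_Y$ for some $z\in\nn$.}
\end{equation}
By Lemma~\ref{lem:expand},
\[
(w_a)_Y\equiv\sum_b\rho'(\overline{\delta_{y_b}w_a})\,\xi_b\pmod{I'^2}.
\]
So by (Y) and Lemma~\ref{lem:end}, the $(w_a)_Y$ span $I'/I'^2$ over $\rho'(A)$. Since $\rho'(\bar z)\equiv z_Y$ modulo $I'$, the group $I'^l/I'^{l+1}$ is spanned, for $l\ge1$, by the actions of the elements $zw_{a_1}\cdots w_{a_l}\in\nn$. As $I'$ is nilpotent, \eqref{eq:ghost} follows.

Each $(y_b)_Y$ lies in $I'$. Subtracting elements of $\nn$, we may therefore assume that the $y_b$ act as zero on $Y$. From now on $F'$ and $\rho'$ refer to these new $y_b$. Lemma~\ref{lem:retract} shows that $F'P$ is still $Y$, and that $\rho'(\bar y_b)=0$. Statement~\eqref{eq:ghost} depends only on the object $Y$, so it still holds. Since $(t_j)_Y-\rho'(\bar t_j)\in I'$, we may also change the $t_j$ by elements of $\nn$ so that $(t_j)_Y=\rho'(\bar t_j)$.

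Let $x_1,\dots,x_n$ be the sequence $t_1,\dots,t_{n-c},y_1,\dots,y_c$. For each member $x$ of it, and each $b$, Lemma~\ref{lem:expand} gives
\begin{equation}\label{eq:small}
xF'=\sum_S(F'x_S)\xi_S,\qquad F'y_b=\sum_{S\ne\emptyset}(F'g_S)\xi_S,
\end{equation}
where $x_\emptyset=x$. \emph{All the coefficients $x_S$ and $g_S$ lie in $\MM$.} To see this, evaluate at $P$, where $x_Y=\rho'(\bar x)$ and $\rho'(\bar y_b)=0$, and use that the $\xi_S$ are a basis of $[Y,Y]$ over $A/(\bar y_1,\dots,\bar y_c)$.

\smallskip
\emph{Step 3: Nakayama's lemma.}
Let $F''$ be the Koszul functor of the $t_j$. The Koszul object of the whole sequence is $K=F'F''P$, with associated $E$, $I$ and $\rho$. Let $J=\rho(\mm)E$. For $z\in Z$ put $z^\sharp=F'(z_{F''P})\in E$.

By (T), the coefficients with $S\neq\emptyset$ in Lemma~\ref{lem:expand} for $F''$ all lie in $\MM$. Evaluating those formulas at $P$ and applying $F'$ gives
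\[
z^\sharp\equiv\rho(\bar z)\quad\text{and}\quad\rho(\bar t_j)\equiv0\pmod{JI}.
\]
In particular $z^\sharp\in J$ for $z\in\MM$. Now evaluate the second formula of~\eqref{eq:small} at $F''P$:
\[
\rho(\bar y_b)\equiv y_b^\sharp=\sum_{S\ne\emptyset}g_S^\sharp\,\xi_S\equiv0\pmod{JI}.
\]
The $\bar t_j$ and $\bar y_b$ generate $\mm$, so $J=JI$. As $I$ is nilpotent, $J=0$. The first formula of~\eqref{eq:small}, evaluated at $F''P$, now gives $x_K=\sum_Sx_S^\sharp\,\xi_S=0$.
\end{proof}

\subsection*{Splitting}
Fix a sequence as in Proposition~\ref{prop:lifts}, with Koszul functor $F$ and Koszul object $K$. Call an object \emph{torsion} if its homotopy is $\mm$-power torsion.

\begin{corollary}\label{cor:residue}
If $X\ne0$ is torsion or compact, then $[K,X]\ne0$ and $K\in\Thick(X)$.
\end{corollary}

\begin{proof}
The right adjoint of $F_s$ sends $X$ to the fibre of a graded self-map of $X$, which is multiplication by $\bar x_s$ on homotopy. This preserves torsion objects and compact objects. It also keeps them nonzero, because an element of $\mm$ cannot act bijectively on a nonzero module that is torsion or finitely generated. So the right adjoint $G$ of $F$ satisfies $GX\in\Thick(X)$ and $[K,X]=\pi_*GX\ne0$.

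By Lemma~\ref{lem:retract}, every map $FP\to X$ extends along $F(u)$. By adjunction, every map $P\to GX$ extends along $u\colon P\to K$. Hence $\pi_*GX$ is a $\kappa$-vector space. Extending the elements of a basis gives a map to $GX$ from a sum of suspensions of $K$, and this map is an isomorphism on homotopy. So a suspension of $K$ is a summand of $GX$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection*{Proof of Theorem~\ref{thm:main}}
Suppose that $\pp\in\Spec\HH$ does not contain the kernel of $\HH\to\pi_*R$. Then some element acts on the homotopy of each object of $\Gamma_\pp\D(R)$ both invertibly and as zero, so $\Gamma_\pp=0$. The remaining primes form $\Spec\pi_*R$, which has finite dimension. This gives S1.

For S2, let $\pp$ be one of these primes and work in $\T=\D(R)_\pp$. Let $X$ and $Y$ be torsion, with $X\ne0$. In the triangle~\eqref{eq:DG} for $W=K$, the object $C$ is torsion and $[K,C]=0$. Corollary~\ref{cor:residue} gives $C=0$, and also $K\in\Thick(X)$. Thus $Y\in\Loc(K)\subset\Loc(X)$.\qed

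\medskip
The consequence for compact objects does not need the bound on the dimension. Below, $\supp$ is the set of primes at which a $\pi_*R$-module has nonzero localization.

\begin{corollary}\label{cor:thick}
Let $R$ be as in Theorem~\ref{thm:main}, with any Krull dimension. For compact $W$ and $Y$, we have $Y\in\Loc(W)$ if and only if $\supp\pi_*Y\subset\supp\pi_*W$.
\end{corollary}

\begin{proof}
Necessity is clear. For sufficiency, suppose that $C\ne0$ in~\eqref{eq:DG}, and choose $\pp$ minimal with $C_\pp\ne0$. Then $C_\pp$ is torsion in $\D(R)_\pp$. Also $W_\pp\ne0$, since otherwise the first two terms of the triangle would vanish at $\pp$. Corollary~\ref{cor:residue} gives $K\in\Thick(W_\pp)$ and $[K,C_\pp]\ne0$. This contradicts $[W_\pp,C_\pp]=[W,C]_\pp=0$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:string}}
We follow the deduction in~\cite{Sh}. Put $R=C_*(\Omega M;k)$, $W=C_*(\Phi_N;k)$, $\ee=\End_R(W)$ and $W^\natural=\Hom_R(W,R)$. The modules $W$ and $k=C_*(\Phi_M;k)$ are compact, because $N$ and $M$ have the homotopy types of finite complexes. As in~\cite{Sh}, we identify $H_{*+m}(LM;k)$ with $HH^*(R|k)$ by Malm's theorem~\cite{Malm}, and the map in hypothesis~(2) with $HH^*(R|k)\to\pi_*R$.

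We recall $\varphi_N$ from \cite[Definition 4.3]{Sh}. Tensoring with $W^\natural$ gives ring maps
\[
HH^*(R|k)\longrightarrow\Ext^*_{\ee^{\op}\otimes R^{\op}}(W^\natural,W^\natural)\longleftarrow HH^*(\ee|k).
\]
By adjunction, they are induced by the maps from $R$ to $\Hom_{\ee^{\op}}(W^\natural,W^\natural)$ and from $\ee$ to $\Hom_{R^{\op}}(W^\natural,W^\natural)$. The second of these is an equivalence since $W$ is compact, and $\varphi_N$ is the resulting composite. The first is obtained by applying $\Hom_R(-,R)$ to the evaluation map in~\eqref{eq:DG} for $Y=R$. It therefore suffices to show that $[W,C]=0$ implies $[C,R]=0$.

Lifts of the polynomial generators generate a Noetherian $k$-subalgebra $\HH$ that maps onto $\pi_*R$, so Corollary~\ref{cor:thick} applies. The space $\Phi_N$ is connected, so $k=\pi_0W$ is a quotient of $\pi_*W$. Hence $k\in\Loc(W)$, and $[W,C]=0$ implies
\[
0=\Hom_R(k,C)\simeq\Hom_R(k,R)\otimes_RC .
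\]
The homotopy of $\Hom_R(k,R)$ is a single copy of $k$, as is $\Ext_{\pi_*R}(k,\pi_*R)$. Since $R$ is connective, this right module is a suspension of $k$. So $k\otimes_RC=0$, and
\[
\Hom_R(C,k)\simeq\Hom_k(k\otimes_RC,k)=0 .
\]
Finally, $R$ is the limit of its Postnikov tower, whose layers are finite sums of suspensions of $k$. Thus $[C,R]=0$.\qed

\begin{remark}
Let $N_1,N_2$ be connected closed oriented submanifolds and put $W_j=C_*(\Phi_{N_j};k)$. By Corollary~\ref{cor:thick}, the evaluation map
\[
\gamma\colon\Hom_{\St_M}(N_1,N_2)\otimes_{\End_{\St_M}(N_1)}W_1\longrightarrow W_2
\]
is an equivalence if and only if $\supp\pi_*W_2\subset\supp\pi_*W_1$. This criterion is stated in \cite[Theorem 1.3]{Sh} for $k\otimes_R\gamma$, in which $C_*(N_j;k)$ replaces $W_j$. The proof above shows that $k\otimes_R-$ kills the cofibre of $\gamma$, so $k\otimes_R\gamma$ is always an equivalence. The ``only if'' part of that theorem should therefore be read for $\gamma$ itself. The two readings differ for $N_1=M=S^3$ and $N_2$ a point.
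\end{remark}

\subsection*{The examples}
If $M$ is a simply connected compact Lie group, then $\Omega M\simeq\Omega^2BM$. So $R$ is an $E_2$-algebra, and $HH^*(R|k)\to\pi_*R$ has a section. The ring $H_*(\Omega M;k)$ is polynomial on finitely many even generators when $k=\mathbb Q$, and also when $k=\mathbb Z$ and $M=SU(n)$~\cite{Bott}. Theorem~\ref{thm:string} thus covers both families treated in~\cite{Sh}.

\end{document}
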